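# When is a self-bound dipolar Bose gas sub-one dimensional?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transverse width $\sigma l_0$ of a self-bound dipolar Bose gas in a harmonic waveguide of oscillator length $l_0$. A variational Bethe ansatz has indicated numerically that droplets are sub-one dimensional, $\sigma<1$. We prove that $5^{-1/4}\le\sigma<1$ for every droplet obtained from a trial family closed under dilations, whatever its profile, correlations, atom number or dipole angle. We then calculate the width of the liquid without an ansatz, keeping all transverse modes, for a dipolar length $r_*\ll l_0$. The liquid is wider than the oscillator ground state near its binding threshold. It is sub-one dimensional at intermediate axial densities $n$, and wider again above $nr_*\simeq1.78\,(l_0/r_*)^{2/5}$. Its smallest width is $\sigma^2\simeq1-0.0061\,(r_*/l_0)^{4/5}$. We also obtain the two separate widths for slightly tilted dipoles.

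## 1. Introduction

Magnetic atoms can be held in tight tubes [1], and their dipolar attraction can bind them into droplets [2]. A tube of transverse frequency $\omega_\perp$ defines the length $l_0=\sqrt{\hbar/(m\omega_\perp)}$, but interactions change the width of the cloud to $\sigma l_0$. De Palo, Orignac, Citro and Salasnich [3] treated $\sigma$ as a variational parameter, building on Refs. [4,5]. By numerical minimization they found $\sigma<1$ in the droplet phase, and called this regime sub-one dimensional. Their calculation covers a few parameter sets with an isotropic Gaussian profile, and leaves anisotropic widths open.

Other approaches do not settle whether this narrowing belongs to the gas or to the ansatz. The extended Gross–Pitaevskii equation allows a general profile [6,7], but we show below that it gives $\sigma\ge1$ for the uniform liquid, the opposite conclusion. Edler et al. [8] showed that excited transverse modes matter for the fluctuation energy. Pricoupenko and Petrov [9] found that including these modes reverses the sign of the second-order two-body coupling. To our knowledge, the consequences for the width have not been worked out.

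In this paper we first prove the observation of Ref. [3], with two-sided bounds, for a much larger class of trial states. We then remove the ansatz and find that the physical liquid is sub-one dimensional only in a limited range of densities. The first result is a rigorous inequality. The second is a weak-coupling expansion, whose errors are estimated by the usual power counting of Bogoliubov theory.

## 2. Method: the width from the energy

We use units $\hbar=m=\omega_\perp=l_0=1$. The tube lies along $x$, $\boldsymbol\rho=(y,z)$, and the dipoles point along $\hat d=\cos\theta\,\hat x+\sin\theta\,\hat z$. The Hamiltonian and the Fourier transform of the contact plus dipolar interaction are

$$
H=\sum_i\frac{-\nabla_i^2+\rho_i^2}{2}+\sum_{i<j}V(\mathbf r_i-\mathbf r_j),\qquad
V(\mathbf q)=4\pi\left[r\,(\hat d\cdot\hat q)^2-\delta\right].\tag{1}
$$

Here $r=r_*/l_0$, $r_*=m\mu_0\mu_d^2/(4\pi\hbar^2)$ and $\delta=(r_*/3-a_{3D})/l_0$, with $\mu_d$ the dipole moment and $a_{3D}$ the scattering length.

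We write $E/N=1+\varepsilon$ and define $\sigma^2=\langle\rho^2\rangle$, which agrees with Ref. [3] for a Gaussian. A uniform state of axial density $n$ has pressure $P=n^2\,d\varepsilon/dn$. The *liquid* is the uniform state with $\varepsilon<0$ and $P=0$. The Hellmann–Feynman theorem gives, with units restored,

$$
\sigma^2=\frac{\partial(E/N)}{\partial(\hbar\omega_\perp)}\bigg|_{n,\,a_{3D},\,r_*}.\tag{2}
$$

Variational calculations evaluate Eq. (1) as it stands. For the physical gas, $V$ is a pseudopotential. Its free-space second Born term is already contained in $a_{3D}$ and must be subtracted [9].

To describe the physical gas we take $\theta=0$ and let $r\to0$ at fixed $\lambda=nr$. Write $\mathbf q=(k,\mathbf p)$, with $k$ the axial momentum. At $\delta=0$ the interaction $V=4\pi rk^2/(k^2+p^2)$ vanishes for $k=0$. The mean-field profile is then $\nu=n\varphi^2$, where $\varphi=\pi^{-1/2}e^{-\rho^2/2}$ is the ground state of $H_\perp=(p^2+\rho^2)/2-1$.

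The liquid will have $\delta=O(r^2)$. Adding the mean-field and Bogoliubov zero-point energies gives

$$
\varepsilon=-\delta n+r f(\lambda),\tag{3}
$$

$$
\lambda f(\lambda)=\frac12\int\frac{dk\,d\Omega}{(2\pi)^2}\operatorname{Tr}\left[\ln(1+\lambda K)-\lambda K\right]
+\frac12\int d^2\rho\,\nu^2\int\frac{d^3q}{(2\pi)^3}\frac{V^2}{q^2}.\tag{4}
$$

The trace runs over all transverse modes, $V$ is taken at $\delta=0$, and

$$
\lambda K=V^{1/2}\chi V^{1/2},\qquad
\chi=2\sqrt\nu\,G(h)\sqrt\nu,\qquad
G(h)=\frac{h}{h^2+\Omega^2},\qquad h=\frac{k^2}2+H_\perp .
$$

The $\Omega$ integral gives the standard expression $\frac12\operatorname{Tr}(\mathcal B-h-\sqrt\nu V\sqrt\nu)$, where $\mathcal B^2=h^{1/2}(h+2\sqrt\nu V\sqrt\nu)h^{1/2}$. The last term of Eq. (4) is the Born subtraction, taken with the same cutoff on $k$.

Each further loop costs a factor $r$, as does the dependence of the loop on $\delta/r$. The relative error of Eq. (3) is therefore $O(r)$, up to logarithms. The one-dimensional coupling $n^{-1}\partial\mu/\partial n$, with $\mu$ the chemical potential, is $O(r^3)$. The absence of a true condensate thus does not affect the energy at this order [10].

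The operator $K$ is nonnegative and independent of $\lambda$. To each of its eigenvalues $\kappa$ we apply

$$
\ln(1+\lambda\kappa)-\lambda\kappa+\tfrac12\lambda^2\kappa^2=\int_0^\kappa\frac{\lambda^3t^2\,dt}{1+\lambda t}.
$$

This gives

$$
f=f_1\lambda+\tilde f,\qquad \tilde f=\lambda^2\int_0^\infty\frac{M(t)\,dt}{1+\lambda t},\qquad M\ge0,\qquad f_2=\int_0^\infty M\,dt,\tag{5}
$$

where $M(t)/t^2$ is half the number of eigenvalues above $t$, integrated over $dk\,d\Omega/(2\pi)^2$.

The terms $f_1\lambda$ and $f_2\lambda^2$ are the effective two- and three-body energies. Their couplings were evaluated in Ref. [9], Eqs. (52) and (53), as $g_2^{(2)}=0.081\,r^2$ and $g_3^{(3)}=4.65\,r^3$. Hence

$$
f_1=0.081/2=0.0405,\qquad f_2=4.65/6=0.775 .\tag{6}
$$

At large density,

$$
f=c_0\lambda^{3/2}-b\lambda^{1/2}+O(\lambda^{-1/2}\ln\lambda),\qquad c_0=\frac{256}{225\pi},\qquad b=\frac{2}{81\pi}.\tag{7}
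$$

The first term is the local Lee–Huang–Yang energy [11]. The second is the dipolar counterpart of the gradient term of Braaten and Nieto [12]. It serves here only as an input, and is derived in Appendix A for completeness.

## 3. Results and Discussions

### 3.1. Variational droplets

Consider any family of trial states on which the terms of Eq. (1) are finite and which is closed under the dilation $\Psi\to s^{-3N/2}\Psi(\{\mathbf r_i/s\})$. For a uniform state the dilation also sends $n$ to $n/s$. The family of Ref. [3] qualifies, because a dilation keeps the Lieb–Liniger parameter fixed and sends $\sigma$ to $s\sigma$. So do families with anisotropic or non-Gaussian profiles, or with transverse pair correlations.

*For any $N$ and $\theta$, a local energy minimum in such a family satisfies*

$$
\sigma^2\le1+\frac32\varepsilon-\frac{P}{2n},\tag{8}
$$

*where the last term is absent for a finite droplet. A self-bound droplet, or a liquid that is also a local minimum with respect to $n$, satisfies*

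$$
5^{-1/4}\le\sigma<1,\qquad 0<-\varepsilon\le1-\sqrt5/3 .\tag{9}
$$

To prove this, let $T$, $U=\sigma^2/2$ and $W$ be the kinetic, trap and interaction energies per particle. Both interactions are homogeneous of degree $-3$ in position, so the dilated state has energy

$$
1+\varepsilon(s)=Ts^{-2}+Us^2+Ws^{-3}.
$$

Stationarity in the variational parameters gives $\varepsilon'(1)=-P/n$. Eliminating $W=1+\varepsilon-T-U$, we obtain

$$
T+5U=3(1+\varepsilon)-P/n .\tag{10}
$$

The oscillator ground-state energy gives $T+U\ge1$. Subtracting this from Eq. (10) proves Eq. (8), and hence $\sigma<1$ when $\varepsilon<0$ and $P\ge0$.

Now let $P=0$, so that $3W=2U-2T$. A local minimum requires

$$
0\le\varepsilon''(1)=6T+2U+12W=10U-2T .
$$

The uncertainty relation gives $T\ge1/(2\sigma^2)$, and therefore $\sigma^4\ge1/5$. Finally, Eq. (10) gives $3(1+\varepsilon)\ge1/(2\sigma^2)+5\sigma^2/2\ge\sqrt5$. This completes the proof.

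The argument adapts the virial theorem of trapped condensates, where $5^{-1/4}$ is familiar as the Gaussian collapse radius [13]. The restriction to local minima is necessary: binding implies $W<0$, so $\varepsilon(s)\to-\infty$ as $s\to0$.

The narrowing seen in Ref. [3] therefore occurs for all parameters that give a droplet. It is forced by the homogeneity of the unrenormalized interaction, so no refinement of the ansatz within this class can test whether it is physical.

### 3.2. The liquid at low and intermediate density

With units restored, the two terms of Eq. (3) are proportional to $\omega_\perp$ and $\omega_\perp^{3/2}$. Equation (2) then gives

$$
\sigma^2-1=-\delta n+\frac32 rf=\frac32\varepsilon+\frac12\delta n .\tag{11}
$$

The condition $P=0$ reads $\delta=r^2f'(\lambda)$. By Eq. (5), $f''=2\int M(1+\lambda t)^{-3}dt>0$. There is thus exactly one liquid density for each $\delta$ above the threshold $\delta_c=f_1r^2$, and $\varepsilon=r(f-\lambda f')<0$ there.

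Since $\delta>0$, Eq. (11) shows that *the physical liquid violates the variational inequality (8)*, by the amount $\delta n/2$. The Born subtraction breaks the homogeneity on which that inequality rests. No trial family of Section 3.1 can reproduce both the binding energy and the width at leading order.

Eliminating $\delta$, we obtain the width of the liquid:

$$
\sigma^2=1+r\,w(\lambda),\qquad w=\frac32f-\lambda f' .\tag{12}
$$

*Near the threshold the liquid is wider than the oscillator ground state.* Equation (5) gives

$$
\lambda\tilde f'=\lambda^2\int\frac{(2+\lambda t)M\,dt}{(1+\lambda t)^2}<2\tilde f<2f_2\lambda^2 .
$$

It follows that

$$
w>\frac\lambda4\left(2f_1-\tilde f'\right)>\frac\lambda2\left(f_1-f_2\lambda\right).\tag{13}
$$

Because $\tilde f'=(\delta-\delta_c)/r^2$, the first inequality reads $\sigma^2-1>n(3\delta_c-\delta)/4$. Hence $\sigma>1$ throughout $\delta_c<\delta\le3\delta_c$. In particular, $\sigma>1$ for $\lambda\le\lambda_0=f_1/f_2\simeq0.052$.

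*At some higher densities the liquid is sub-one dimensional.* Note that $(f/\lambda^{3/2})'=-w/\lambda^{5/2}$ and $f<f_1\lambda+f_2\lambda^2$. Integrating from $\lambda_0$ gives the sum rule

$$
\int_{\lambda_0}^\infty\frac{w\,d\lambda}{\lambda^{5/2}}=\frac{f(\lambda_0)}{\lambda_0^{3/2}}-c_0<2\sqrt{f_1f_2}-c_0\simeq0.354-0.362<0 .\tag{14}
$$

The sign survives the rounding of the constants in Eq. (6). So $w$ is negative on some interval, and this conclusion does not use the gradient coefficient $b$.

Equation (7) confirms it independently. The local term cancels in Eq. (12) and leaves $w\simeq-b\sqrt\lambda$. Thus $w$ has a last zero $\lambda_1>\lambda_0$, a pure number independent of $r$, and is negative beyond it.

### 3.3. The dense liquid: end of the sub-one dimensional region

The cancellation of the local term means that Eq. (12) is not uniform at large $\lambda$. The deformation of the profile, formally of higher order in $r$, eventually takes over.

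For $\lambda\gg1$ we let $\nu=\psi^2$ be a general profile. The energy per unit length is

$$
\mathcal E=\int d^2\rho\left[\frac12(1-\beta\psi)|\nabla\psi|^2+\frac12\rho^2\psi^2+u(\psi^2)\right],\tag{15}
$$

$$
u(\nu)=-2\pi\delta\nu^2+\frac{128\sqrt\pi}{45}(r\nu)^{5/2}+\dots,\qquad \beta=\frac{r^{3/2}}{9\sqrt\pi},
$$

with the coefficients found in Appendix A. The dots stand for local terms of higher order in $\sqrt{\nu r^3}$.

The liquid minimizes $\mathcal E/n$ with respect to both the profile and $n$. Under $\psi(\boldsymbol\rho)\to\psi(\boldsymbol\rho/s)$, the gradient terms per particle scale as $s^{-2}$ and the trap term as $s^2$. The term in $u$ is unchanged, whatever its form.

Define $T_\perp=\int|\nabla\psi|^2/(2n)$ and $\Gamma=\beta\int\psi|\nabla\psi|^2/(2n)$. Stationarity gives $U=T_\perp-\Gamma$, so that

$$
\sigma^2-1=\langle H_\perp\rangle-\Gamma,\qquad \langle H_\perp\rangle=T_\perp+U-1\ge0 .\tag{16}
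$$

The extended Gross–Pitaevskii equation has $\beta=0$ and therefore gives $\sigma\ge1$. Higher local corrections cannot change this. The narrowing of the liquid comes entirely from the nonlocal part of the fluctuation energy.

For a nearly Gaussian profile, $\Gamma=br\sqrt\lambda$. The profile is deformed by the potential

$$
\Phi=u'(n\varphi^2)=Ae^{-3\rho^2/2}-Be^{-\rho^2},\qquad A=\frac{64}{9\pi}r\lambda^{3/2},\qquad B=4\delta n .
$$

The radial oscillator states $\varphi_j=L_j(\rho^2)\varphi$, with $L_j$ the Laguerre polynomials, have excitation energy $2j$. Using $\int_0^\infty e^{-(1+s)t}L_j(t)\,dt=s^j/(1+s)^{j+1}$, we find

$$
\Phi_j=\langle\varphi_j|\Phi|\varphi\rangle=\frac25\left(\frac35\right)^jA-2^{-j-1}B .\tag{17}
$$

Zero pressure gives $\delta n=\frac32c_0r\lambda^{3/2}$, that is, $B=24A/25$. First-order perturbation theory for $\psi$ then yields

$$
\langle H_\perp\rangle=\sum_{j\ge1}\frac{\Phi_j^2}{2j}=Cr^2\lambda^3,
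$$

$$
C=\frac12\left(\frac{64}{9\pi}\right)^2\left[\frac4{25}\ln\frac{25}{16}-\frac{48}{125}\ln\frac{10}7+\frac{144}{625}\ln\frac43\right]\simeq1.857\times10^{-3}.
$$

The width of the dense liquid is therefore

$$
\boxed{\;\sigma^2=1-\frac{2}{81\pi}\,r\sqrt\lambda+Cr^2\lambda^3\;}\qquad(1\ll\lambda\ll r^{-2/3}).\tag{18}
$$

The two shifts have relative corrections of order $\ln\lambda/\lambda$ and $A$. The shifts balance at $\lambda\sim r^{-2/5}$, where both corrections vanish as $r^{2/5}$, up to logarithms. Equation (18) thus fixes the upper edge and the minimum to leading order as $r\to0$:

$$
\lambda_2=\left(\frac{b}{Cr}\right)^{2/5}\simeq1.78\,r^{-2/5},\qquad \lambda_{\min}=6^{-2/5}\lambda_2,\tag{19}
$$

$$
\sigma^2_{\min}=1-\frac56\,br\sqrt{\lambda_{\min}}\simeq1-0.0061\,r^{4/5}.\tag{20}
$$

*The liquid is sub-one dimensional for $\lambda_1<\lambda<\lambda_2$ and wider for $\lambda>\lambda_2$.* In terms of the scattering length, the upper edge lies at $\delta=\frac32c_0r^2\sqrt{\lambda_2}\simeq0.72\,r^{9/5}$.

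To complete this statement we must exclude another narrow region at still higher density, where perturbation theory for the profile could fail. Let $\eta=\beta\max\psi$, which is small in any dilute gas. Since $\Gamma\le\eta(1+\langle H_\perp\rangle)$, Eq. (16) shows that $\sigma\le1$ requires $\langle H_\perp\rangle\le\eta/(1-\eta)$. Then $\psi/\sqrt n$ lies within $O(\sqrt\eta)$ of $\varphi$ in the oscillator energy norm, and hence in $L^4$ and $L^5$.

We now project the Euler–Lagrange equation of Eq. (15) on $\varphi_0$, $\varphi_1$ and $\varphi_2$. The first projection fixes the chemical potential. The other two give

$$
\Phi_1,\ \Phi_2=O(\sqrt\eta)\,(1+A+|B|).
$$

By Eq. (17), the linear map $(A,B)\mapsto(\Phi_1,\Phi_2)$ has determinant $3/500\ne0$, so $A,B=O(\sqrt\eta)$. Every dense, dilute liquid with $\sigma\le1$ therefore lies in the range covered by Eq. (18).

### 3.4. Tilted dipoles

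We finally take fixed $\lambda$ and a small tilt with $\sin^4\theta=O(r)$. At $k=0$,

$$
V=-4\pi\delta_\theta+2\pi r\sin^2\theta\cos2\phi,\qquad \delta_\theta=\delta-\tfrac12r\sin^2\theta,
$$

where $\phi$ is the angle between $\mathbf p$ and $\hat z$. The second term creates the quadrupolar potential

$$
\Phi_Q=2\pi\lambda\sin^2\theta\int\frac{d^2p}{(2\pi)^2}\cos2\phi\;e^{-p^2/4+i\mathbf p\cdot\boldsymbol\rho}.
$$

Its second-order energy is the three-body attraction in Eq. (51) of Ref. [9]. The tilt changes $f$ only by a relative amount $O(\sin^2\theta)$, so

$$
\varepsilon=-\delta_\theta n+rf(\lambda)-\zeta\lambda^2\sin^4\theta,\qquad \zeta=\ln\frac43-\frac14 .
$$

The new term is proportional to $\omega_\perp$. Equation (2) and $P=0$ then give $\sigma^2-1=rw+\zeta\lambda^2\sin^4\theta$. This state is a local minimum in density when $rf''>2\zeta\sin^4\theta$.

The state $(z^2-y^2)\varphi$ has excitation energy 2, so first-order perturbation theory gives

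$$
\langle z^2-y^2\rangle=-\langle\varphi|(z^2-y^2)\Phi_Q|\varphi\rangle
=2\pi\lambda\sin^2\theta\int\frac{d^2p}{(2\pi)^2}\frac{p^2}{4}\cos^22\phi\;e^{-p^2/2}=\frac\lambda4\sin^2\theta .
$$

With $\sigma_y^2=2\langle y^2\rangle$ and $\sigma_z^2=2\langle z^2\rangle$, we obtain through order $r$

$$
\sigma_{y,z}^2=1\mp\frac\lambda4\sin^2\theta+rw(\lambda)+\zeta\lambda^2\sin^4\theta .\tag{21}
$$

The splitting is the magnetostriction known from mean-field theory [7]. It makes the liquid narrow along $y$ once $\sin^2\theta\gg r$. The mean width behaves differently. Equation (13) gives $w>-f_2\lambda^2/2$, so $\sigma>1$ at every fixed $\lambda$ when $\sin^4\theta\ge f_2r/(2\zeta)\simeq10.3\,r$.

## 4. Conclusions

Every variational droplet of the class considered here is sub-one dimensional and obeys Eq. (9). This proves and generalizes the numerical finding of Ref. [3]. The physical liquid does not obey the inequality behind that result. For weak coupling it is wide near threshold, narrow for $\lambda_1<\lambda<\lambda_2$, and wide again at higher density. Equations (12) and (18)–(21) give its width, including a narrowing that the extended Gross–Pitaevskii equation cannot produce.

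Two limitations remain. We have shown that $\lambda_1$ is finite and exceeds $0.052$, but we have neither evaluated it nor proved that it is the only zero of $w$. Also, the parameters of Ref. [3] correspond to $r\approx0.2$–$0.5$. The bounds of Section 3.1 apply there, but the asymptotic formulas are only indicative. A three-dimensional Monte Carlo calculation could address both points.

## Appendix A. The fluctuation energy at large density

We write $\operatorname{Tr}\ln(1+\lambda K)=\operatorname{Tr}\ln(V^{-1}+\chi)+\operatorname{Tr}\ln V$ and use the Wigner–Kirkwood expansion. By Mehler's formula, the Weyl symbol of $\sqrt\nu\,e^{-tH_\perp}\sqrt\nu$ is

$$
\frac{2n}{\pi(1+e^{-t})}\exp\left[-\frac{2\rho^2}{1+e^{-t}}-\frac{(1-e^{-t})p^2}{2}\right]
=\nu e^{-tp^2/2}\left[1+\frac t2(1-\rho^2)+\frac{t^2p^2}4+\dots\right].
$$

Let $\xi=(k^2+p^2)/2$, and let primes denote $\xi$ derivatives at fixed $k$. Since $G(\xi)=\int_0^\infty dt\cos(\Omega t)\,e^{-t\xi}$, the symbol of $V^{-1}+\chi$ is $D+\chi_2+\dots$, with

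$$
D=V^{-1}+2\nu G,\qquad \chi_2=\tfrac14G'\nabla^2\nu+\tfrac12\nu p^2G''.
$$

Through second order in gradients [14],

$$
\operatorname{Tr}\ln(V^{-1}+\chi)=\int\frac{d^2\rho\,d^2p}{(2\pi)^2}\left[\ln D+\frac{\chi_2}{D}+\frac{\Delta}{24D^2}\right],
$$

where $\Delta=\sum_{ij}(D_{\rho_i\rho_j}D_{p_ip_j}-D_{\rho_ip_j}D_{\rho_jp_i})$ and subscripts denote derivatives. Averaging over the direction of $\mathbf p$, and using that $V^{-1}$ is proportional to $\xi$, gives

$$
\Delta=2G\nabla^2\nu\left[\nu p^2G''+\frac1{V\xi}+2\nu G'\right]-2p^2G'^2|\nabla\nu|^2 .
$$

We introduce

$$
Y=2\nu VG,\qquad v=\frac{|k|}{q},\qquad c=\frac{\xi}{\sqrt{\xi^2+\Omega^2}}=\cos\alpha,\qquad
\ell=\frac{\nabla^2\nu}{\nu},\qquad S=\frac{|\nabla\nu|^2}{\nu^2},
$$

$$
G_1=\xi G'/G=1-2c^2,\qquad G_2=\xi^2G''/G=8c^4-6c^2 .
$$

Then $V=4\pi rv^2$ and $\xi=2\nu Vc^2/Y$, and the measure becomes

$$
\frac12\int\frac{d\Omega}{2\pi}\int\frac{d^3q}{(2\pi)^3}
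=\int_0^1dv\,\frac{(\nu V)^{5/2}}{\pi^3}\int_{-\pi/2}^{\pi/2}c^3\,d\alpha\int_0^\infty Y^{-7/2}\,dY .
$$

At zeroth order the integrand of Eq. (4) is $\ln(1+Y)-Y+Y^2/2$. The $Y$ and $\alpha$ integrals give $2\pi/5$ and $4/3$. The $v$ integral then yields the energy density $\frac{128\sqrt\pi}{45}(r\nu)^{5/2}$, whose transverse integral is $c_0\lambda^{5/2}$.

At second order two terms are linear in $\nu$. One is $V\chi_2$, which is cancelled by $-\operatorname{Tr}\lambda K$. The other is proportional to $\nabla^2\nu$ and integrates to zero. The remaining integrand $I$ satisfies

$$
\xi I=-\frac{Y^2}{1+Y}\left[\frac{\ell G_1}8+\frac{(1-v^2)G_2}2\right]
-\frac{\ell}{24}\frac{Y^2(2+Y)}{(1+Y)^2}
+\frac{Y^2}{24(1+Y)^2}\left[\ell G_1+(1-v^2)(\ell G_2-SG_1^2)\right].\tag{A1}
$$

All integrals now converge absolutely:

- With weight $Y^{-5/2}$, the functions $Y^2/(1+Y)$, $Y^2(2+Y)/(1+Y)^2$ and $Y^2/(1+Y)^2$ integrate to $\pi$, $3\pi/2$ and $\pi/2$.
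- With weight $c\,d\alpha$, of total mass 2, the averages of $G_1$, $G_2$ and $G_1^2$ are $-1/3$, $4/15$ and $7/15$.
- With weight $\nu^{3/2}d^2\rho$, the averages of $\ell=4(\rho^2-1)$ and $S=4\rho^2$ are $-4/3$ and $8/3$.

The three terms of Eq. (A1) therefore sum to

$$
J=-\pi\left[\frac1{18}+\frac{2(1-v^2)}{15}\right]+\frac\pi{12}+\pi\left[\frac1{108}-\frac{1-v^2}{30}\right]
=\pi\left[\frac1{27}-\frac{1-v^2}6\right].
$$

Since $\int_0^1v^3J\,dv=-\pi/216$, the correction to $\lambda f$ is

$$
-\frac{1}{216\pi^2}\int d^2\rho\,(4\pi r\nu)^{3/2}=-\frac2{81\pi}\lambda^{3/2}.
$$

For a general profile, rotational symmetry and dimensional analysis allow only one second-order term, $r^{3/2}\int\psi|\nabla\psi|^2$, up to a total derivative. Matching it to the Gaussian result fixes $\beta$ in Eq. (15).

Each further order carries an extra factor $1/\xi$. The fourth order diverges logarithmically at small $\xi$, as in Ref. [12], and is cut off at $\xi\sim1$. The modes below this scale have a zero-point energy $O(\sqrt\lambda)$. This gives the remainder in Eq. (7).

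As a check, take a pure contact interaction. The middle term of Eq. (A1) is then absent and $1-v^2$ averages to $2/3$, so $J=-17\pi/108$. The gradient energy density becomes $-\frac{17}{36\sqrt\pi}a_{3D}^{3/2}\nu^{-1/2}|\nabla\nu|^2$. Its variation reproduces the gradient term in Eq. (2) of Ref. [12].
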